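\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Growth of the gradient near the fibres]{Growth of the gradient near the fibres of a polynomial in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \L ojasiewicz exponent at infinity of the gradient of a complex polynomial in $n$ variables is the same near all fibres satisfying the Malgrange condition. This answers a question of Ch\k{a}dzy\'nski and Krasi\'nski. The theorem also holds for polynomial mappings on smooth affine varieties. For polynomials we give effective formulas for the exponent near every fibre, and we determine, for each $n\geqslant2$, exactly which functions of the fibre occur.
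\end{abstract}
\maketitle

\section{Introduction}

Consider a polynomial $f$ of positive degree on $\CC^n$, $n\geqslant2$. A number $\lambda$ is an \emph{asymptotic critical value} of $f$ if $f(x)\to\lambda$ and $|x||\nabla f(x)|\to0$ along some sequence of points tending to infinity. These values form a finite set $K_\infty(f)$. At the remaining values $f$ is said to satisfy the Malgrange condition, and there it is a trivial fibration at infinity (see \cite{Pa}, \cite{KOS}). The precise growth of the gradient near $f^{-1}(\lambda)$ is measured by the exponent
\begin{equation}\label{def}
\LL_{\infty,\lambda}(f):=\inf_\Phi\frac{\deg\nabla f\circ\Phi}{\deg\Phi},
\end{equation}
where $\Phi$ runs over the curves meromorphic at infinity with $\deg\Phi>0$ and $f\circ\Phi\to\lambda$.

An exponent of this kind was introduced by Ha \cite{Ha}. Definition (\ref{def}) is due to Ch\k{a}dzy\'nski and Krasi\'nski \cite{CK}. For $n=2$ they computed the exponent from a resultant and concluded that it equals a constant $c_f\geqslant0$ outside $K_\infty(f)$ and is less than $-1$ on $K_\infty(f)$ (\cite{CK}, Theorem 4.6; we use the numbering of the preprint). They asked whether the same is true for $n>2$ with a constant $c_f\geqslant-1$ (\cite{CK}, Question 6.9). Skalski \cite{Sk} proved that the definitions of \cite{Ha} and \cite{CK} agree for all $n$. Rodak and Spodzieja \cite{RS2} showed, for arbitrary continuous semialgebraic mappings, that the exponent is constant on the strata of some stratification of the target. For a complex polynomial they obtained constancy outside some finite set containing $K_\infty(f)$. Whether that set can be taken to be $K_\infty(f)$ has, to our knowledge, remained open.

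Our purpose is to answer this question and to describe the function $\lambda\mapsto\LL_{\infty,\lambda}(f)$ completely. We treat the question in a wider setting. Let $X\subset\CC^n$ be a smooth irreducible algebraic set and $F:X\to\CC^m$ a dominant polynomial mapping, $\dim X>m\geqslant1$. The role of $|\nabla f|$ is played by the function of Rabier \cite{Ra},
\[
\nu_F(x):=\min_{|\varphi|=1}\|\varphi_1d_xF_1+\dots+\varphi_md_xF_m\|,
\]
where $\|\cdot\|$ is the norm of a linear form on $T_xX$. The set $K_\infty(F)\subset\CC^m$ is defined as above, with $\nu_F$ in place of $|\nabla f|$. For curves $\Phi$ in $X$ we put
\[
\LL(F,\Phi):=\liminf_{t\to\infty}\frac{\log\nu_F(\Phi(t))}{\log|\Phi(t)|},\qquad
\LL_{\infty,\lambda}(F):=\inf\{\LL(F,\Phi):F\circ\Phi\to\lambda\}.
\]
For a polynomial on $\CC^n$ the number $\LL(f,\Phi)$ is the quotient in (\ref{def}).

The results are arranged as follows. In Section 2 we attach an exponent to each divisor at infinity of the relative conormal space of $F$. We show that a divisor is mapped onto $\CC^m$ exactly when its exponent is at least $-1$.

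Section 3 contains the main result, Theorem \ref{main}: there is a rational number $c_F\geqslant-1$ such that
\begin{align*}
\LL_{\infty,\lambda}(F)&=c_F\quad\ \text{for }\lambda\notin K_\infty(F),\\
\LL_{\infty,\lambda}(F)&<-1\quad\text{for }\lambda\in K_\infty(F).
\end{align*}
It follows that the set of values at which the Fedoryuk condition fails is either $K_\infty(F)$ or all of $\CC^m$ (Corollary \ref{fed}).

In Section 4 we read off $K_\infty(f)$, $c_f$ and all finite exponents $\LL_{\infty,\lambda}(f)$ from a single polynomial obtained by elimination (Theorem \ref{eff}). These formulas are $n$-dimensional counterparts of Theorems 4.1, 4.4 and 4.5 of \cite{CK}.

In Section 5 we prove the converse of the main theorem for polynomials (Theorem \ref{real}). For $n\geqslant3$ one may prescribe at will the finite set $K_\infty(f)$, the rational constant $c_f\geqslant-1$, and the exponents at the points of $K_\infty(f)$, each a rational number below $-1$ or $-\infty$. For $n=2$ there is exactly one restriction besides $c_f\geqslant0$: if $c_f=0$, then all the exceptional exponents are $-\infty$.

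We finish with some conventions. A \emph{curve} is a tuple $\Phi(t)$ of convergent Puiseux series at $t=\infty$ with $\deg\Phi>0$. The degree of a tuple is the largest degree of its components, and $\deg0=-\infty$. Replacing $t$ by a positive rational power of $t$ does not change $\LL(F,\Phi)$, so allowing Puiseux series does not affect (\ref{def}). We write $A\asymp B$ if each of $|A|,|B|$ is bounded by a constant multiple of the other, $A\sim B$ if $A/B\to1$, and $\xi\cdot x:=\sum\xi_ix_i$. \emph{General} means lying outside a proper algebraic subset. By the chain rule,
\begin{equation}\label{chain}
\deg(f-\lambda)\circ\Phi\leqslant\deg\Phi+\deg\nabla f\circ\Phi\qquad\text{if }f\circ\Phi\to\lambda.
\end{equation}

\section{Auxiliary results}

In this section and the next, $F:X\to\CC^m$ is as in the Introduction. We use two ideas from local singularity theory. One is the computation of \L ojasiewicz exponents on the divisors of a normal modification, due to Lejeune-Jalabert and Teissier \cite{LT}. The other is that limits of conormal spaces are isotropic, which bounds their dimension (see \cite{HMS}). For conormal spaces in connection with the Malgrange condition see \cite{DRT}. We need the dimension bound in the following form.

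\begin{lemma}\label{iso}
Let $M$ be a connected complex manifold and $(\alpha,\eta):M\to\CC^n\times\CC^n$ a holomorphic mapping with finite fibres, such that $\alpha_i=\eta_j=1$ for some $i,j$. If $\eta\cdot\alpha=0$ and $\eta\cdot d\alpha=0$ on $M$, then $\dim M\leqslant n-2$.
\end{lemma}

\begin{proof}
The mapping $(a,b,z)\mapsto(x,\xi)=(a\alpha(z),b\eta(z))$ on $(\CC^*)^2\times M$ has finite fibres, so it is an immersion at some point. It pulls the form $\xi\cdot dx$ back to zero. Hence the image of its differential is isotropic for the symplectic form $\sum d\xi_k\wedge dx_k$, and $\dim M+2\leqslant n$.
\end{proof}

Let $X^\circ\subset X$ be the dense Zariski open set on which $F$ is a submersion, and let
\[
C:=\{(x,[\xi])\in X^\circ\times\PP^{n-1}:\ \xi\cdot v=0\text{ for all }v\in\ker d_xF\}.
\]
This is a projective bundle over $X^\circ$, smooth and irreducible of dimension $n+m-1$. For $(x,[\xi])\in C$ there is a unique $\varphi(x,\xi)\in\CC^m$ with
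\begin{equation}\label{phi}
\xi\cdot v=\varphi(x,\xi)\cdot d_xF(v)\qquad\text{for }v\in T_xX.
\end{equation}
The mapping $\varphi$ is regular, and linear in $\xi$. The norm of a linear form on $T_xX$ is the least norm of its extensions to $\CC^n$. Therefore
\begin{equation}\label{nu}
\frac1{\nu_F(x)}=\max\Bigl\{\frac{|\varphi(x,\xi)|}{|\xi|}:(x,[\xi])\in C\Bigr\}\qquad\text{for }x\in X^\circ.
\end{equation}

Embed $C$ in $\PP^n\times\PP^{n-1}\times\CC^m$ by $(x,[\xi])\mapsto([1:x],[\xi],F(x))$, and let $Z$ be the normalization of the closure of the image. We identify $C$ with the part of $Z$ lying over $X^\circ$. The projection $\pi:Z\to\CC^m$ is proper. Let $Z_\infty\subset Z$ be the preimage of the hyperplane at infinity of $\PP^n$. A general fibre of $F$ is unbounded and contained in $X^\circ$, so
\begin{equation}\label{onto}
\pi(Z_\infty)=\CC^m.
\end{equation}

For $1\leqslant i,j\leqslant n$ let $Z_{ij}\subset Z$ be the open set on which the homogeneous coordinates corresponding to $x_i$ and $\xi_j$ do not vanish. These charts cover $Z_\infty$. On a non-empty chart $Z_{ij}$ put
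\[
s:=1/x_i,\qquad\alpha:=x/x_i,\qquad\eta:=\xi/\xi_j,\qquad\psi:=\varphi(x,\eta).
\]
Then $s,\alpha,\eta$ are regular and $Z_\infty$ is given by $s=0$, so it has pure dimension $n+m-2$. The mapping $\psi$ is rational, not identically zero, and regular on $C\cap Z_{ij}$. A change of chart multiplies $s$ and $\psi$ by units. Near any point of the chart we have, on $C$,
\begin{equation}\label{size}
|x|\asymp1/|s|,\qquad|\varphi(x,\xi)|/|\xi|\asymp|\psi|.
\end{equation}
By (\ref{phi}), $\eta\cdot dx=\psi\cdot d\pi$. Substituting $x=\alpha/s$ gives the basic identity
\begin{equation}\label{omega}
\omega:=\eta\cdot d\alpha-(\eta\cdot\alpha)\frac{ds}{s}=s\,\psi\cdot d\pi.
\end{equation}

For a prime divisor $E\subset Z$ meeting $Z_\infty$ put $\ord_E\psi:=\min_k\ord_E\psi_k$. Let $\EE$ be the set of the following divisors, each with a number $\theta_E$:
\begin{itemize}
\item[(a)] the components $E$ of $Z_\infty$, with $\theta_E:=\ord_E\psi/\ord_Es$;
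\item[(b)] the other prime divisors $E$ which meet $Z_\infty$ and have $\ord_E\psi<0$, with $\theta_E:=-\infty$.
\end{itemize}
All of them lie in $Z\setminus C$, so $\EE$ is finite. The sets $V_E:=\pi(E\cap Z_\infty)$ are algebraic because $\pi$ is proper.

\begin{proposition}\label{key}
Let $E\in\EE$.
\begin{itemize}
\item[(i)] $V_E=\CC^m$ if and only if $\theta_E\geqslant-1$.
\item[(ii)] If $\theta_E=-\infty$, then each point of $V_E$ is the limit of $F$ along a sequence of critical points tending to infinity.
\item[(iii)] If $m=1$, $E\subset Z_\infty$ and $V_E=\{\lambda_0\}$, then $\ord_E\bigl((\pi-\lambda_0)s\psi\bigr)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
If $E$ is of type (b), its dense subset $E\setminus Z_\infty$ lies over $X\setminus X^\circ$. This gives (ii). The critical values lie in a proper algebraic subset of $\CC^m$, so (i) also holds for such $E$.

Now let $E\subset Z_\infty$. We work near a general point $z$ of $E$. As $Z$ is normal, both $Z$ and $E$ are smooth there. Moreover $\pi|E$ has constant rank, and $s=\tau^p$ for a holomorphic coordinate $\tau$ defining $E$.

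A. Suppose that $V_E=\CC^m$. Then $\tau,\pi_1,\dots,\pi_m$ are part of a coordinate system at $z$. Evaluating (\ref{omega}) on $\partial/\partial\pi_k$ we get $s\psi_k=\eta\cdot\partial\alpha/\partial\pi_k$. So $s\psi$ is holomorphic, that is, $\theta_E\geqslant-1$.

B. Suppose that $V_E\neq\CC^m$. Near $z$, the fibre $M$ of $\pi|E$ through $z$ is a manifold of dimension at least $n-1$. We claim that
\begin{equation}\label{claim}
\text{$\omega$ cannot be a holomorphic form near $z$ with zero pull-back to $M$.}
\end{equation}
Indeed, if $\omega$ is holomorphic, then $\eta\cdot\alpha=\tau h$ with $h$ holomorphic, and $\omega=\eta\cdot d\alpha-ph\,d\tau$. If the pull-back to $M$ is zero, we obtain $\eta\cdot\alpha=0$ and $\eta\cdot d\alpha=0$ on $M$. The functions $s$ and $\pi$ are constant on $M$ and normalization is a finite mapping, so $(\alpha,\eta)|M$ has finite fibres. This contradicts Lemma \ref{iso}.

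If $\theta_E\geqslant-1$, the form $s\psi\cdot d\pi$ would be holomorphic, with zero pull-back to $M$. Hence $\theta_E<-1$, and (i) is proved.

C. In case (iii) we have $M=E$ near $z$. With $k:=\ord_E(\pi-\lambda_0)>0$,
\[
\omega=(\pi-\lambda_0)s\psi\Bigl(k\frac{d\tau}\tau+\text{a holomorphic form}\Bigr).
\]
By its definition $\omega$ has at most a simple pole along $E$, so the order in (iii) is not negative. A positive order is excluded by (\ref{claim}).
\end{proof}

\section{The exponent outside the asymptotic critical values}

We first express the exponent through the numbers $\theta_E$.

\begin{theorem}\label{div}
For every $\lambda\in\CC^m$,
\begin{equation}\label{min}
\LL_{\infty,\lambda}(F)=\min\{\theta_E:E\in\EE,\ \lambda\in V_E\}.
\end{equation}
If this number $\theta$ is finite, there are $A,R,\delta>0$ such that
\begin{equation}\label{ineq}
\nu_F(x)\geqslant A|x|^{\theta}\qquad\text{for }x\in X,\ |x|>R,\ |F(x)-\lambda|<\delta.
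\end{equation}
\end{theorem}

\begin{proof}
Let $\theta$ denote the right-hand side of (\ref{min}). The minimum is over a non-empty set by (\ref{onto}).

Suppose that $\theta=p/q$ with integers $p$ and $q>0$, and let $z\in Z_\infty\cap\pi^{-1}(\lambda)$. No divisor of type (b) contains $z$, and those of type (a) containing $z$ have $\theta_E\geqslant\theta$. So the rational functions $\psi_k^qs^{-p}$ have no pole along any prime divisor through $z$. By normality they are regular at $z$. By (\ref{size}), $|x|^\theta|\varphi(x,\xi)|/|\xi|$ is bounded near $z$, and hence on a neighbourhood of the compact set $Z_\infty\cap\pi^{-1}(\lambda)$. Since $\pi$ is proper, this neighbourhood contains all points of $C$ with $|x|$ large and $F(x)$ close to $\lambda$. Now (\ref{nu}) gives (\ref{ineq}) on $X^\circ$, and by continuity on $X$. In particular $\LL_{\infty,\lambda}(F)\geqslant\theta$.

It remains to show that $\LL_{\infty,\lambda}(F)\leqslant\theta_E$ whenever $\lambda\in V_E$. Choose $z\in E\cap Z_\infty$ with $\pi(z)=\lambda$, a chart containing $z$, and $k$ with $\ord_E\psi_k=\ord_E\psi$. Take a resolution of this chart on which the preimage of $(Z\setminus C)\cup\{\psi_k=0\}$ lies in a simple normal crossing divisor. The strict transform of $E$ contains a point over $z$. At that point choose coordinates $\tau_1,\tau_2,\dots$ adapted to this divisor, the strict transform being $\tau_1=0$. Up to units, $s$ and $\psi_k$ are Laurent monomials in these coordinates.

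For a positive integer $M$, the arc $\tau_1=t^{-M}$, $\tau_l=t^{-1}$ $(l>1)$ is mapped into $C$ and tends to $z$. Its projection $\Phi_M$ to $X$ is therefore a curve with $F\circ\Phi_M\to\lambda$. Along it $\nu_F=O(1/|\psi_k|)$, by (\ref{nu}) and (\ref{size}). Thus
\[
\LL(F,\Phi_M)\leqslant\frac{M\ord_E\psi+B_1}{M\ord_Es+B_2},
\]
where $B_1,B_2$ do not depend on $M$ and the denominator is $\deg\Phi_M>0$. For both types of divisors the right-hand side tends to $\theta_E$ as $M\to\infty$.
\end{proof}

Thus $\LL_{\infty,\lambda}(F)$ is also the supremum of the exponents for which an inequality (\ref{ineq}) holds, which is Ha's definition (cf. \cite{Sk}, \cite{RS2}). We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X\subset\CC^n$ be a smooth irreducible algebraic set and $F:X\to\CC^m$ a dominant polynomial mapping, $\dim X>m$. There is a rational number $c_F\geqslant-1$ such that
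\[
\LL_{\infty,\lambda}(F)=c_F\qquad\text{for every }\lambda\in\CC^m\setminus K_\infty(F).
\]
For $\lambda\in K_\infty(F)$ the exponent is either $-\infty$ or a rational number less than $-1$.
\end{theorem}

\begin{proof}
If $\LL_{\infty,\lambda}(F)<-1$, a curve with $F\circ\Phi\to\lambda$ and $\LL(F,\Phi)<-1$ shows that $\lambda\in K_\infty(F)$. Otherwise $\lambda\notin K_\infty(F)$ by (\ref{ineq}). By (\ref{min}) and Proposition \ref{key}(i),
\begin{equation}\label{K}
K_\infty(F)=\bigcup_{\theta_E<-1}V_E=\bigcup_{V_E\neq\CC^m}V_E.
\end{equation}
Consequently, for $\lambda\notin K_\infty(F)$ the divisors occurring in (\ref{min}) are exactly those with $V_E=\CC^m$. The theorem holds with $c_F:=\min\{\theta_E:V_E=\CC^m\}$.
\end{proof}

Formula (\ref{K}) also gives the known fact that $K_\infty(F)$ is a proper algebraic subset of $\CC^m$ (see \cite{KOS}, \cite{JK}).

For $\gamma\in\mathbb{R}$ let $K^\gamma_\infty(F)$ be the set of limits of $F$ along sequences in $X$ with $|x|\to\infty$ and $|x|^{-\gamma}\nu_F(x)\to0$. Then $K^0_\infty(F)$ is the set where the Fedoryuk condition fails. For polynomials it was described in terms of the exponent in \cite{Ro}.

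\begin{corollary}\label{fed}
We have $K^\gamma_\infty(F)=K_\infty(F)$ for $-1\leqslant\gamma\leqslant c_F$, and $K^\gamma_\infty(F)=\CC^m$ for $\gamma>c_F$. In particular, if the Fedoryuk condition holds at one value, then it is equivalent to the Malgrange condition at every value.
\end{corollary}

\begin{proof}
As at the start of the last proof, $K^\gamma_\infty(F)=\{\lambda:\LL_{\infty,\lambda}(F)<\gamma\}$.
\end{proof}

\begin{corollary}\label{fibre}
For general $\lambda$ there is a curve $\Phi$ lying in $F^{-1}(\lambda)$ with $\LL(F,\Phi)=c_F$.
\end{corollary}

\begin{proof}
Take $E$ with $V_E=\CC^m$ and $\theta_E=c_F$. A general $\lambda$ lies outside $K_\infty(F)$ and is the image of a general point $z\in E$. In the coordinates of step A of the proof of Proposition \ref{key}, let $\tau=1/t$ and keep the other coordinates fixed. This arc lies in $C$, and along it $|\psi|\asymp|s|^{c_F}$. Its projection $\Phi$ lies in $F^{-1}(\lambda)$, and $\LL(F,\Phi)\leqslant c_F$ by (\ref{nu}) and (\ref{size}). Theorem \ref{main} gives equality.
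\end{proof}

\begin{example}
Let $f=x-3x^{2p+1}y^{2q}+2x^{3p+1}y^{3q}+yz$ with $1\leqslant p\leqslant q$. P\u{a}unescu and Zaharia \cite{PZ} showed that $\LL(f,\Phi)\geqslant-p/q$ for all curves, with equality for the curve $(t^q,t^{-p},0)$, which lies in $f^{-1}(0)$. By Theorem \ref{main}, $\LL_{\infty,\lambda}(f)=-p/q$ for every $\lambda\in\CC$.
\end{example}

\section{Effective formulas in $n$ variables}

Here $X=\CC^n$, $m=1$ and $F=f$. Then $[\xi]=[\nabla f(x)]$ on $C$, so we identify $C$ with $X^\circ$ and $\pi$ with $f$. On $Z_{ij}$ we have $\psi=1/f_{x_j}$. Put $x_0:=1$ and
\[
W(x):=\bigl(x_if_{x_j}(x)\bigr)_{0\leqslant i\leqslant n,\ 1\leqslant j\leqslant n}\in\CC^{n(n+1)}.
\]
The projectivization $[W]$ extends to a morphism $\sigma$ on $Z$, namely the projection to $\PP^n\times\PP^{n-1}$ followed by the Segre embedding. It is finite on each fibre of $\pi$. For a matrix $a$ with $n-1$ rows and $n(n+1)$ columns let
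\[
H_a:=(f,aW):\CC^n\to\CC^n.
\]
The components of $aW$ are the equations of the super-polar curve, which Jelonek and Tib\u{a}r \cite{JT} introduced to detect asymptotic critical values. We denote points of the target of $H_a$ by $w=(\lambda,u)$, $u\in\CC^{n-1}$.

On $X^\circ$ the coordinates $x_i$ are quotients of components of $W$. So $W$ is an immersion there, and $H_a$ is dominant for general $a$. Hence the closure of the set of all points $(b\cdot x,H_a(x),a,b)$, where $x,b\in\CC^n$ and $a$ is arbitrary, is an irreducible hypersurface. Let
\[
Q=Q_0(\lambda,u,a,b)T^N+\dots+Q_N(\lambda,u,a,b),\qquad Q_0\neq0,\quad N\geqslant1,
\]
be its irreducible equation. It is found by eliminating $x$ from the equations $T=b\cdot x$, $\lambda=f(x)$, $u=aW(x)$. Polynomials of this kind were used to compute global exponents in \cite{Pl} and, with indeterminate coefficients, in \cite{RS1}. In the next theorem the $Q_i$ are regarded as polynomials in $(\lambda,u)$ over the ring $\CC[a,b]$, so that no generic choice enters the statement.

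\begin{theorem}\label{eff}
Let $f:\CC^n\to\CC$, $n\geqslant2$, be a non-constant polynomial.
\begin{itemize}
\item[(i)] $\lambda_0\in K_\infty(f)$ if and only if $Q_0(\lambda_0,0)=0$.
\item[(ii)] If $\deg_uQ_0>0$, then $c_f=-1$. If $\deg_uQ_0=0$, then
\[
c_f=-1+\Bigl[\max_{1\leqslant i\leqslant N}\frac{\deg_uQ_i}{i}\Bigr]^{-1}>-1.
\]
\item[(iii)] $\LL_{\infty,\lambda_0}(f)=-\infty$ if and only if $f^{-1}(\lambda_0)$ contains infinitely many critical points.
\item[(iv)] For any other $\lambda_0\in K_\infty(f)$ put $o_i:=\ord_{(\lambda_0,0)}Q_i$, and let $r$ be the first index at which $o_i$ is minimal. Then $r\geqslant1$ and
\[
\LL_{\infty,\lambda_0}(f)=-1-\Bigl[\min_{0\leqslant i<r}\frac{o_i-o_r}{r-i}\Bigr]^{-1}.
\]
\end{itemize}
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{curves}
Fix $\lambda_0\in\CC$ and put $w_0:=(\lambda_0,0)$. If $a$ is general, then for every curve $\Phi$ with $f\circ\Phi\to\lambda_0$,
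\[
\LL(f,\Phi)+1=\frac{\deg(H_a\circ\Phi-w_0)}{\deg\Phi}.
\]
\end{lemma}

\begin{proof}
For large $x$ we have $|W|\asymp|x||\nabla f|$. Together with (\ref{chain}) this gives the inequality $\geqslant$, and it settles the case $\nabla f\circ\Phi=0$.

Any other curve lifts to $Z$ and tends to a point of $B:=Z_\infty\cap\pi^{-1}(\lambda_0)$. The components of $B$ of dimension $n-1$ are divisors as in Proposition \ref{key}(iii). So there is an algebraic set $B'\subset B$ of dimension at most $n-2$ such that $(f-\lambda_0)s\psi$ is a unit at every point of $B\setminus B'$. Near these points $|f-\lambda_0|\asymp|x||\nabla f|$. For general $a$ the subspace $\PP(\ker a)$, of codimension $n-1$, misses $\sigma(B')$. Then $|aW|\asymp|W|$ near every point of $B'$. In both cases we get the inequality $\leqslant$.
\end{proof}

The mapping $(x,a)\mapsto(H_a(x),a)$ is a finite covering over a set $\{\Delta\neq0\}$, where $\Delta(w,a)$ is a non-zero polynomial. Over this set, taking the closure in the definition of $Q$ adds no points. Thus
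\begin{equation}\label{roots}
\{T:Q(T,w,a,b)=0\}=\{b\cdot x:H_a(x)=w\}\qquad\text{where }\Delta Q_0\neq0.
\end{equation}
We call $H_a$ \emph{proper at} $w$ if some neighbourhood of $w$ has bounded preimage. By the Curve Selection Lemma, this fails exactly when $H_a\circ\Phi\to w$ for some curve $\Phi$. The next lemma is a form of Jelonek's criterion \cite{J}.

\begin{lemma}\label{proper}
Let $a$ be general. For all $w,b\in\CC^n$, the mapping $H_a$ is proper at $w$ if and only if $Q_0(w,a,b)\neq0$.
\end{lemma}

\begin{proof}
The common zeros of the $Q_i$ have codimension at least two. So, after substituting a general $a$, the $Q_i$ still have no common factor, and $\Delta Q_0$ is still non-zero.

Suppose that $H_a\circ\Phi\to w$. For general $b$ the root $b\cdot\Phi$ of $Q(T,H_a\circ\Phi,a,b)$ tends to infinity. Hence $Q_0(w,a,b)=0$ for general $b$, and so for all $b$.

Suppose that $H_a$ is proper at $w$. By (\ref{roots}) and the Vieta formulas, the quotients $Q_i/Q_0$ are bounded near $(w,b)$. An irreducible factor of $Q_0$ vanishing at $(w,b)$ would therefore divide every $Q_i$, which is impossible.
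\end{proof}

We shall also use the Newton polygon rule. A rational number $\delta$ is the degree of a root of $\sum A_i(t)T^{N-i}$, $A_0\neq0$, exactly when $\max_i(\deg A_i-i\delta)$ is attained at least twice. In particular the largest degree of a root is $\max_{i\geqslant1}(\deg A_i-\deg A_0)/i$.

\begin{proof}[Proof of Theorem \ref{eff}]
(i) Let $a$ be general. By Lemma \ref{curves}, $\LL_{\infty,\lambda_0}(f)<-1$ if and only if $H_a$ is not proper at $w_0$. It remains to apply Lemma \ref{proper} and Theorem \ref{main}.

(ii) Put $d_i:=\deg_uQ_i$. Choose a general $\lambda_0$ and then a general $a$. We may assume that $\lambda_0\notin K_\infty(f)$, that both lemmas apply, and that substituting $\lambda_0$ and $a$ preserves the degrees $d_i$ and leaves $\Delta$ non-zero.

If $d_0>0$, then $Q_0(\lambda_0,u,a,b)=0$ for some $u,b$. By Lemma \ref{proper} there is a curve with $H_a\circ\Phi\to(\lambda_0,u)$. By Lemma \ref{curves} it has $\LL(f,\Phi)\leqslant-1$. Hence $c_f=-1$.

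Let $d_0=0$ and $\delta:=\max_{i\geqslant1}d_i/i$. Take any curve with $f\circ\Phi\to\lambda_0$ and put $\gamma:=\deg(H_a\circ\Phi-w_0)$. By Lemma \ref{curves}, $\gamma\geqslant0$. For general $b$ we have $\deg b\cdot\Phi=\deg\Phi$, and along $H_a\circ\Phi$ we have $\deg Q_0=0$ and $\deg Q_i\leqslant\gamma d_i$ for the non-zero $Q_i$. Hence $0<\deg\Phi\leqslant\gamma\delta$. This shows that $\delta>0$ and $c_f+1\geqslant1/\delta$.

Conversely, put $w(t):=(\lambda_0,tu)$ and take $u,b$ general. Then $Q_i(w(t),a,b)$ has degree $d_i$, so $Q(T,w(t),a,b)$ has a root of degree $\delta$. By (\ref{roots}) there is a curve with $H_a\circ\Phi=w(t)$ and $\deg\Phi\geqslant\delta$. Lemma \ref{curves} gives $c_f+1\leqslant1/\delta$.

(iii) An infinite algebraic set of critical points contains a curve. The converse follows from (\ref{min}) and Proposition \ref{key}(ii), since $f$ has finitely many critical values.

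(iv) By (\ref{min}) and Proposition \ref{key}(i), $\LL_{\infty,\lambda_0}(f)=\theta_E$ for a component $E$ of $Z_\infty$ with $\pi(E)=\{\lambda_0\}$. The mapping $s\psi W=(s,\alpha)\otimes\eta$ is regular and has no zeros. By Proposition \ref{key}(iii), the same is true of $W/(f-\lambda_0)$ at general points of $E$. The restriction of $W/(f-\lambda_0)$ to $E$ has rank $n-1$ there, because its projectivization $\sigma|E$ is finite. Hence, for general $a$, the components of $aW/(f-\lambda_0)$ and a local equation of $E$ form a coordinate system at a general point of $E$.

It follows that for general $u\in\CC^{n-1}$ the equations $aW/(f-\lambda_0)=u$ define an arc crossing $E$ transversally at a general point. Parametrize it by $f-\lambda_0=1/t$. We obtain a curve $\Phi$ with $\LL(f,\Phi)=\theta_E$ which solves
\begin{equation}\label{line}
H_a\circ\Phi=w(t):=w_0+(1,u)/t.
\end{equation}
By Lemma \ref{curves}, every solution of (\ref{line}) of positive degree satisfies
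\[
-1-1/\deg\Phi=\LL(f,\Phi)\geqslant\theta_E.
\]
So $\theta_E=-1-1/\delta$, where $\delta$ is the least positive degree of a solution.

For general $u$ we have $\Delta(w(t),a)\not\equiv0$, so (\ref{line}) has finitely many solutions in Puiseux series. Choose $b$ last. If $a,u,b$ are general, then $\deg b\cdot\Phi=\deg\Phi$ for all these solutions, and $\deg Q_i(w(t),a,b)=-o_i$. By (\ref{roots}), $\delta$ is the least positive number for which $\min_i(o_i+i\delta)$ is attained twice. For small positive values of the parameter this minimum is attained only at $i=r$, and indices $i>r$ never attain it. Thus $r\geqslant1$ and $\delta=\min_{i<r}(o_i-o_r)/(r-i)$.
\end{proof}

\section{Polynomials with prescribed exponents}

Call a function $\ell:\CC\to\QQ\cup\{-\infty\}$ \emph{admissible} if it equals a constant $c\geqslant-1$ outside a finite, possibly empty, set $K=\{\lambda_1,\dots,\lambda_r\}$ and is less than $-1$ on $K$. A non-constant polynomial $f$ \emph{realizes} $\ell$ if $\LL_{\infty,\lambda}(f)=\ell(\lambda)$ for all $\lambda$. By Theorem \ref{main} only admissible functions can be realized.

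\begin{theorem}\label{real}
Let $\ell$ be admissible.
\begin{itemize}
\item[(i)] For every $n\geqslant3$ some polynomial on $\CC^n$ realizes $\ell$.
\item[(ii)] Some polynomial on $\CC^2$ realizes $\ell$ if and only if either $c>0$, or $c=0$ and $\ell=-\infty$ on $K$.
\end{itemize}
\end{theorem}

We shall construct a local model for each value of $\ell$, join the models by interpolation, and then add variables. In computations along a curve $\Phi$ we omit $\Phi$ from the notation.

Fix $c\neq0$ and a value $\theta$ of $\ell$. A polynomial $g$ in $(x,v)$ or in $(x,v,z)$ is a \emph{$\theta$-model} if it has the following two properties.
\begin{itemize}
\item[(M1)] There is a curve with $v\to0$, $g\to0$ and $\LL(g,\Phi)=\theta$.
\item[(M2)] If $v\to0$ and $g\to\mu\in\CC$ along a curve, then $\LL(g,\Phi)\geqslant\theta$ when $\mu=0$, and $\LL(g,\Phi)\geqslant c$ when $\mu\neq0$.
\end{itemize}
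The model in step B below resembles the polynomials of Gwo\'zdziewicz and S\k{e}kalski \cite{GS}. The one in step D is a variant of the polynomials of \cite{PZ}.

\begin{lemma}\label{models}
If $c>0$, then for every sufficiently large $d$ there is a $\theta$-model $v^ex^d+G(x,v)$ with $e\geqslant1$ and $\deg_xG<d$. If $c<0$, there is a $\theta$-model $v^ez+G(x,v)$ with $e\geqslant1$. For $\theta=-\infty$ one may take $e=2$ and $G=0$.
\end{lemma}

\begin{proof}
A. Let $\theta=-\infty$, and $g=v^2x^d$ or $g=v^2z$. The $x$-axis gives (M1). If $g\to\mu\neq0$, then $g_v=2g/v$. So $\LL(g,\Phi)\geqslant d/2$ in the first case and $\LL(g,\Phi)>0$ in the second.

B. Let $c>0$ and $\theta=-1-\rho$, where $\rho=p/q$ with positive integers $p,q$. Put
\[
u:=x^pv^q,\qquad U:=u-1,\qquad g:=v+x^NU^2,\qquad N:=d-2p\geqslant2c.
\]
Then
\[
xg_x=x^NU(NU+2pu),\qquad vg_v=v+2qx^NUu.
\]
Consider a curve with $v\to0$ and $g\to\mu$, normalized by $\deg x=1$. Then $U\to0$, so $\deg v=-\rho$. If $\mu\neq0$, then $\deg U=-N/2$ and $\deg g_v=N/2+\rho>c$. For any $\mu$, either $\deg g_v\geqslant0$, or $x^NU\asymp v$ and so $\deg g_x=-1-\rho$. This proves (M2).

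For (M1) let $x=t$ and $v=t^{-\rho}(1+U)^{1/q}$, where $U(t)\to0$ is obtained by the inverse function theorem from
\begin{equation}\label{ext}
2qU(1+U)^{1-1/q}=-t^{-N-\rho}.
\end{equation}
Along this curve $g\to0$, $g_v=0$ and $\deg g_x=-1-\rho$.

C. Let $\theta=c>0$. Choose integers $N>c$ and $q>0$ such that $qc$ is an integer greater than $1$. Put $l:=q(N-c)+1$, $k:=d-N$ and
\[
u:=xv^q,\qquad U:=u-1,\qquad g:=x^N(U^k+v^lU).
\]
Consider a curve with $v\to0$, $g$ bounded and $\deg x=1$. Again $U\to0$. So $\deg v=-1/q$ and $\deg x^Nv^l=c-1/q>0$. If $kU^{k-1}\sim-v^l$, then
\[
\deg g=c-\frac1q-\frac{l}{q(k-1)},
\]
which is positive for large $d$, a contradiction. Hence $\deg(kU^{k-1}+v^l)\geqslant\deg v^l$. Since
\[
vg_v=x^N\bigl(qu(kU^{k-1}+v^l)+lv^lU\bigr),
\]
we get $\deg g_v\geqslant c$. This is (M2). The curve $(t,t^{-1/q})$ gives (M1).

D. Let $c<0$ and let $\theta$ be finite. For a positive rational number $\rho=p/q$ put
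\[
u:=x^pv^q,\qquad U:=u-1,\qquad g:=v+xU^2+v^ez.
\]
In (M2) it suffices to consider curves with $\nabla g\to0$. As $g_x=U(U+2pu)$, on such a curve $u$ tends to $1$ or to $1/(2p+1)$. Thus $x\to\infty$, and we may assume that $\deg x=1$, $\deg v=-\rho$ and $\deg\Phi\geqslant1$.

If $\theta=c$, take $\rho=-c$ and $e=1$. Then $\deg g_z=c$, which gives (M2). The curve $(t,t^{-\rho},-1)$ gives (M1).

If $\theta<-1$, take $\rho=-1-\theta$ and $e$ with $e\rho\geqslant\max(1+\rho,-1/c)$. In particular $e>1$. We have
\begin{equation}\label{euler}
eg-vg_v-(e-1)v=xU(eU-2qu).
\end{equation}
The left-hand side is bounded, and $U(eU-2qu)\neq0$ at $u=1/(2p+1)$. So $u\to1$, and the right-hand side has the same degree as $xU$ and as $xg_x$.

If $\mu\neq0$, it follows that $\deg g_x=\deg U=-1$. Then $v^ez\to\mu$, so $\deg z=e\rho$ and $\LL(g,\Phi)\geqslant-1/(e\rho)\geqslant c$. If $\mu=0$, then $g$, $vg_v$ and $xg_x$ have degree at most $\deg\Phi+\deg\nabla g$, by (\ref{chain}). By (\ref{euler}) so does $v$. Hence $\LL(g,\Phi)\geqslant-1-\rho/\deg\Phi\geqslant\theta$. This proves (M2).

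For (M1) take the curve given by (\ref{ext}) with $N=1$, and $z=0$. Along it $g\to0$, $g_v=0$, $\deg g_x=\theta$ and $\deg g_z=-e\rho\leqslant\theta$.
\end{proof}

\begin{proposition}\label{glue}
If $c>0$, then $\ell$ is realized by a polynomial in $(x,y)$ whose form of highest degree is $y^D$ for some $D$. If $c<0$, then $\ell$ is realized by a polynomial in $(x,y,z)$.
\end{proposition}

\begin{proof}
Choose $\lambda_0\notin K$. For $i=0,\dots,r$ take an $\ell(\lambda_i)$-model $g_i=v^{e_i}\zeta+G_i(x,v)$ from Lemma \ref{models}. Here $\zeta=x^d$ if $c>0$ and $\zeta=z$ if $c<0$, and $d>c+1$ is a common integer with $\deg_xG_i<d$ for all $i$.

Put $h(y):=\prod_{i=0}^r(y-i)^{e_i}$. Near $y=i$ choose a holomorphic coordinate $v=v_i(y)$ with $v^{e_i}=h$. Let $M$ be a large integer, to be fixed below. By Hermite interpolation there are polynomials $f_j(y)$ such that
\[
f:=h(y)\zeta+\sum_{j=0}^{d-1}f_j(y)x^j
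\]
satisfies, near each $y=i$,
\begin{equation}\label{jet}
f=\lambda_i+g_i+v^MR_i,
\end{equation}
where $R_i$ is a polynomial in $x$ of degree less than $d$ with coefficients holomorphic in $v$. Adding a multiple of $\prod(y-i)^M$ to $f_0$, we make $f_0$ monic of a degree $D$ with $D>d+\deg h$ and $D>d\deg f_j$ for $0<j<d$. For $c>0$ the form of highest degree of $f$ is then $y^D$.

Put $\varepsilon:=1$ if $c>0$ and $\varepsilon:=-c$ if $c<0$. We claim that
\begin{equation}\label{near}
\deg h\circ\Phi\leqslant-\varepsilon\deg\Phi\qquad\text{if $f\circ\Phi$ is bounded and }\LL(f,\Phi)\leqslant c.
\end{equation}
For $c<0$ this holds because $f_z=h$. Let $c>0$. If $y$ is bounded, the claim follows from $hx^d=O(x^{d-1})$. If $y\to\infty$, the choice of $D$ gives $f_jx^j=o(\max(|x|^d,|y|^D))$ for $0<j<d$. So $hx^d\sim-y^D$, $\deg x>\deg y$ and $xf_x\sim dhx^d$. Then $\LL(f,\Phi)\geqslant d-1>c$, so this case does not occur. The same reasoning proves (\ref{near}) for $g_i$ and curves with $v\to0$, with $v^{e_i}$ in place of $h$.

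Consider any curve with $\deg h\circ\Phi\leqslant-\varepsilon\deg\Phi$. Along it $y\to i$ for some $i$. Passing from $y$ to $v$ changes neither $\deg\Phi$ nor the degree of a gradient. The remainder $v^MR_i$ and its gradient have degree at most $\beta\deg\Phi$, where
\[
\beta:=\max_i\bigl(d-(M-1)\varepsilon/e_i\bigr).
\]
Fix $M\geqslant2$ so that $\beta$ is less than $-1$ and less than all finite values of $\ell$. By (\ref{jet}), along such a curve $f-\lambda_i-g_i\to0$ and
\[
\max(\beta,\LL(f,\Phi))=\max(\beta,\LL(g_i,\Phi)).
\]

Suppose that $f\to\lambda$ and $\LL(f,\Phi)<c$. By (\ref{near}) and (M2), $\lambda=\lambda_i$ for some $i$, and $\LL(f,\Phi)\geqslant\ell(\lambda_i)$. Thus $\LL_{\infty,\lambda}(f)\geqslant\ell(\lambda)$ for all $\lambda$. Equality holds at $\lambda_0,\dots,\lambda_r$. For finite $\ell(\lambda_i)$ this follows from the curve in (M1), and otherwise $(y-i)^2$ divides $f-\lambda_i$. Theorem \ref{main} now gives $K_\infty(f)=K$ and $c_f=\ell(\lambda_0)=c$.
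\end{proof}

\begin{lemma}\label{stab}
\begin{itemize}
\item[(i)] Let $g$ be a polynomial with $\LL_{\infty,\mu}(g)<0$ for some $\mu$, and let $w$ be a new variable. Then $\LL_{\infty,\lambda}(g+w^2)=\min(0,\LL_{\infty,\lambda}(g))$ for all $\lambda$.
\item[(ii)] Let $g\in\CC[x,y]$ have $y^D$, $D\geqslant1$, as its form of highest degree. For each $n\geqslant3$ there is a polynomial $f$ on $\CC^n$ with $\LL_{\infty,\lambda}(f)=\LL_{\infty,\lambda}(g)$ for all $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $f:=g+w^2$. Curves with $w=0$ give $\LL_{\infty,\lambda}(f)\leqslant\LL_{\infty,\lambda}(g)$. A curve with $g\to\mu$, $\nabla g\to0$ and $w=\sqrt{\lambda-\mu}$ gives $\LL_{\infty,\lambda}(f)\leqslant0$. Conversely, if $f\to\lambda$ and $\LL(f,\Phi)<0$, then $w\to0$. Dropping $w$ gives a curve of the same degree with $g\to\lambda$. Hence $\LL_{\infty,\lambda}(g)\leqslant\LL(f,\Phi)$.

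(ii) Take $M>2D$ and numbers $\gamma_1,\dots,\gamma_{n-2}$ linearly independent over the algebraic numbers. Put
\[
f:=g+S,\qquad S(x,w):=\sum_{l=1}^{n-2}\gamma_l(w_l^M+x^{M-2}w_l^2).
\]
The critical set of $S$ is $\{w=0\}$. This is clear where $x=0$. At a critical point with $x\neq0$, each $w_l/x$ is a critical point of $P(t)=t^M+t^2$, and $\sum\gamma_lP(w_l/x)=0$ by Euler's identity. So each $w_l/x$ is a multiple root of $P$, and therefore zero.

Curves with $w=0$ give $\LL_{\infty,\lambda}(f)\leqslant\LL_{\infty,\lambda}(g)$. Suppose that some curve of degree $1$ has $f\to\lambda$ and
\[
\theta:=\deg\nabla f<\LL_{\infty,\lambda}(g)\leqslant D-1.
\]
Then $\deg\nabla S\leqslant D-1<M-1$, so $\deg w<1$ by the previous paragraph. If also $\deg x<1$, then $\deg y=1$ and $f_y=g_y$ has degree $D-1>\theta$. Hence $\deg x=1$. Now $f_{w_l}\asymp x^{M-2}w_l$, so $\deg w\leqslant\theta-M+2$. It follows that $S$ and $S_x$ have degree at most $2\theta-M+2$, which is negative and at most $\theta$. Along the projection of the curve to the $(x,y)$-plane we thus have $g\to\lambda$ and $\deg\nabla g\leqslant\theta$, a contradiction.
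\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
(i) For $c\neq0$ combine Proposition \ref{glue} with Lemma \ref{stab}. For $c=0$ and $K=\emptyset$ take a linear form. For $c=0$ and $K\neq\emptyset$, realize on $\CC^2$ the function equal to $\ell$ on $K$ and to $1$ elsewhere, and apply Lemma \ref{stab}(i) $n-2$ times.

(ii) Proposition \ref{glue} covers $c>0$, and $c<0$ is impossible by \cite{CK}, Theorem 4.6. It remains to find the functions realized by the polynomials $f\in\CC[x,y]$ with $c_f=0$.

We show that such an $f$ is a polynomial in one linear form. We may assume that $D:=\deg f\geqslant2$ and, after a linear change of coordinates, that $f$ is monic of degree $D$ in $y$. Take a general $\lambda$ and write $f(t,y)-\lambda=\prod_{j=1}^D(y-\beta_j(t))$, with Puiseux series $\beta_j$ of degree at most $1$. By Corollary \ref{fibre}, $\nabla f$ is bounded along one of the branches, say $(t,\beta_1(t))$. With $b_j:=\deg(\beta_1-\beta_j)$ this gives
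\[
\sum_{j>1}b_j=\deg f_y(t,\beta_1(t))\leqslant0.
\]
On the other hand, Proposition 2.3, Lemma 3.2(iii) and Corollary 3.5 of \cite{CK} show that
\[
\sum_{j>1}b_j+\min_{j>1}b_j\geqslant0\qquad\text{whenever }\LL_{\infty,\lambda}(f)\geqslant0.
\]
Hence all $b_j$ vanish. The mean of the $\beta_j$ is a polynomial of degree at most $1$, so $\beta_j=at+O(1)$ for all $j$, with the same $a\in\CC$. The coefficients of $f(t,at+y)$, as a polynomial in $y$, are then bounded polynomials in $t$. So $f=P(y-ax)$ for a polynomial $P$ in one variable.

For $f=P(y-ax)$ with $P$ non-constant, the exponent is $-\infty$ at the critical values of $P$ and $0$ elsewhere. Finally, it is classical that every finite set is the set of critical values of some $P$. For $r\geqslant1$ and $z\in\CC^r$ put $P_z(t):=\int_0^t\prod_{i=1}^r(s-z_i)\,ds$. The homogeneous mapping $z\mapsto(P_z(z_1),\dots,P_z(z_r))$ vanishes only when $P_z$ has a single root, that is, at $z=0$. It is therefore finite, and so maps onto $\CC^r$. For $K=\emptyset$ take $P(t)=t$.
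\end{proof}

\end{document}
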